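\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2.3cm,top=2.1cm,right=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[Sharp self-improvement of uniform fatness]{Sharp self-improvement of uniform fatness\\ and its range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a uniformly $p$-fat set with constant $c_0$ is uniformly $q$-fat with constant $c\,c_0$ whenever $0\le p-q\le c\,c_0^{1/(p-1)}$, and that both bounds have the optimal order. The ambient doubling metric space only has to support a $(1,q)$-Poincar\'e inequality for Lipschitz functions; no completeness or compactness is needed. A hypothesis of this kind turns out to be necessary, and we construct a space with a $(1,p)$-Poincar\'e inequality in which uniform $p$-fatness does not self-improve. We also show that the Haj{\l}asz capacity density condition self-improves in every doubling metric measure space, which answers a question of Canto and V\"ah\"akangas.
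\end{abstract}

\maketitle

\section{Introduction}

Many scale invariant conditions in analysis are open-ended: once they hold with an exponent $p$, they hold with some better exponent. For such a condition one would like to know how much can be gained, what the gain costs in the constants, and which properties of the underlying space are responsible for it. This paper studies these three questions for uniform fatness. A closed subset $E$ of a metric measure space $X$ is \emph{uniformly $p$-fat with constant $0<c_0\le1$} if
\begin{equation}\label{e.fat}
\cp_p(E\cap\ol B,2B)\ge c_0\cp_p(\ol B,2B)
\end{equation}
for all balls $B=B(w,r)$ with $w\in E$ and $0<r<\diam(X)/8$. As in \cite{LTV}, the variational capacity is defined with Lipschitz test functions; see Section~\ref{s.cap}.

Lewis \cite{Le} discovered that in $\R^n$ uniform $p$-fatness, $p>1$, implies uniform $q$-fatness for some $q<p$. The result was extended to weighted $\R^n$ by Mikkonen \cite{Mi} and to metric spaces by Bj\"orn, MacManus and Shanmugalingam \cite{BMS}. Lehrb\"ack, Tuominen and V\"ah\"akangas \cite{LTV} found a proof through local Hardy inequalities. It covers complete doubling spaces with a $(1,p)$-Poincar\'e inequality. It also covers non-complete ones, provided that a $(p,p_0)$-Poincar\'e inequality holds for some $p_0<p$ and that the sets $E\cap\ol B$ are compact. Our first result weakens the former proviso, removes the latter, and gives optimal bounds.

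\begin{theorem}\label{t.sharp}
Let $1\le p_0<p<\infty$, and let $X$ be a metric space with a doubling measure that supports a $(1,p_0)$-Poincar\'e inequality for Lipschitz functions. There is $c>0$, depending only on $p$ and on the doubling and Poincar\'e constants, with the following property. If a closed set $E\subset X$ is uniformly $p$-fat with constant $c_0$, then $E$ is uniformly $q$-fat with constant $c\,c_0$ whenever
\[
\max\bigl\{p_0,\;p-c\,c_0^{1/(p-1)}\bigr\}\le q\le p\,.
\]
\end{theorem}

Apart from the value of $c$, neither the range of $q$ nor the constant $c\,c_0$ can be improved, already in $\R^n$ with $n\ge p$; see Section~\ref{s.optimal}.

The closest quantitative result is due to Eriksson-Bique and V\"ah\"akangas \cite{EV}. They work in proper quasiconvex spaces with the pointwise $p$-Hardy inequality, which is equivalent to uniform $p$-fatness by \cite{KLT}. If $C_H$ is the constant in that inequality, their proof lowers the exponent by an amount of order $1/k$, where $k\approx C_H^{p/(p-1)}$, and produces a new constant that contains the factor $4^k$. Since $C_H$ corresponds to $c_0^{-1/p}$, the order of $p-q$ in Theorem~\ref{t.sharp} should be credited to \cite{EV} when $X$ is complete. The new point in that case is that the exponential loss in the constant disappears.

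In a complete space a $(1,p)$-Poincar\'e inequality implies a $(1,p_0)$-Poincar\'e inequality for some $p_0<p$, by the theorem of Keith and Zhong \cite{KZ}. In non-complete spaces it does not, as Koskela \cite{Ko} showed. One may still hope that a $(1,p)$-Poincar\'e inequality alone makes uniform $p$-fatness self-improve. The next two theorems settle this question. Without a $(1,q)$-Poincar\'e inequality both sides of the $q$-fatness condition may vanish, so in the first of them we compare capacity with measure and write
\begin{equation}\label{e.theta}
\theta_q(E)=\inf\biggl\{\frac{r^q\cp_q(E\cap\ol B,2B)}{\mu(B)} : B=B(w,r),\ w\in E,\ 0<r<\frac{\diam(X)}8\biggr\}.
\end{equation}
The condition $\theta_q(E)>0$ always implies uniform $q$-fatness. The two are equivalent when $\cp_q(\ol B,2B)$ has its usual size $\mu(B)r^{-q}$.

\begin{theorem}\label{t.char}
Let $1<p<\infty$, and let $X$ be a metric space with a doubling measure that supports a $(1,p)$-Poincar\'e inequality. The following are equivalent.
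\begin{itemize}
\item[(i)] $X$ supports a $(1,p_0)$-Poincar\'e inequality for Lipschitz functions, for some $1\le p_0<p$.
\item[(ii)] For every uniformly $p$-fat closed set $E\subset X$ there is $1\le q<p$ with $\theta_q(E)>0$.
\end{itemize}
Both conditions hold if $X$ is locally compact.
\end{theorem}

In particular, self-improvement holds in Koskela's spaces, which are locally compact. In general it fails, also with the original definition~\eqref{e.fat}.

\begin{theorem}\label{t.example}
Let $1<p<n$. There is a set $X\subset\R^n$ of full measure, containing the hyperplane $E=\{x_n=0\}$, such that with the Euclidean metric and the Lebesgue measure
\begin{itemize}
\item[(a)] $X$ supports a $(1,p)$-Poincar\'e inequality;
\item[(b)] $E$ is uniformly $p$-fat in $X$, but not uniformly $q$-fat in $X$ for any $1\le q<p$.
\end{itemize}
\end{theorem}

Here the sets $E\cap\ol B$ are compact. Thus, of the two additional hypotheses in \cite[Theorem~1.2]{LTV}, compactness is superfluous, whereas some improved Poincar\'e inequality is indispensable.

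For capacities defined by Haj{\l}asz gradients, Poincar\'e inequalities hold automatically. Canto and V\"ah\"akangas \cite{CV} proved that the corresponding density condition self-improves in complete geodesic spaces; see \cite{CILV,LMV} for consequences. They asked in \cite[Section~1]{CV} how far these two assumptions can be relaxed, and in particular whether complete and connected spaces can be allowed. It turns out that no assumption besides doubling is needed. The definitions are recalled in Section~\ref{s.haj}.

\begin{theorem}\label{t.haj}
Let $X$ be a metric space with a doubling measure, let $1<p<\infty$ and $0<\beta\le1$, and let a closed set $E\subset X$ satisfy the Haj{\l}asz $(\beta,p)$-capacity density condition with constant $0<c_0\le1$. Then $E$ satisfies the Haj{\l}asz $(\alpha,q)$-capacity density condition for all $0<\alpha\le1$ and $1\le q<\infty$ such that
\[
\alpha q>\beta p-c\,c_0^{1/(p-1)}\,.
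\]
Here $c>0$ depends only on $p$, $\beta$ and the doubling constant.
\end{theorem}

We briefly describe the proofs. Following a suggestion in \cite{KLT}, and as in \cite{LTV}, we derive Theorem~\ref{t.sharp} from a boundary Poincar\'e inequality with exponent $q$. To estimate the best constant $A$ in this inequality, we smooth the function at $4^{-N}$ times the radius of the ball. The gradient of the smoothed function is controlled in $L^p$ as long as $N(p-q)\le1$. The zero boundary values are lost in the smoothing, and we restore them with a logarithmic cut-off spread over the $N$ intermediate scales. Uniform $p$-fatness then gives
\[
c_0A^p\le C(1+N^{1-p}A^p)\,,
\]
and the last term is absorbed when $N\approx c_0^{-1/(p-1)}$. The idea of gaining a factor $N^{1-p}$ by averaging over $N$ levels comes from \cite{KZ,EB,EV}, where it is applied to level sets of maximal functions. We apply it to neighbourhoods of $E$, which requires no curves and also leads to Theorem~\ref{t.haj}.

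The sets that prove necessity in Theorem~\ref{t.char} are thickened level sets of Lipschitz functions with exceptionally small upper gradients. The space in Theorem~\ref{t.example} is obtained by deleting from $\R^n$ a dense family of perforated hyperplanes. This construction is inspired by the porous removable subsets of a single hyperplane in \cite{Ko}.

\section{Preliminaries}

\subsection{Metric spaces}
Throughout, $X=(X,d,\mu)$ is a metric space with at least two points, not necessarily complete, and $\mu$ is a complete Borel regular measure such that
\[
0<\mu(2B)\le C_D\,\mu(B)<\infty
\]
for all open balls $B=B(x,r)$. Here $tB=B(x,tr)$. We write $\ol B$ for the closure of $B$, $u_B=\fint_Bu\,d\mu$ for the mean value, and $d_K=\dist(\cdot,K)$. The sets $E$ are tacitly nonempty. Fubini's theorem and doubling give
\begin{equation}\label{e.fubini}
\int_X\fint_{B(x,t)}f\,d\mu\,d\mu(x)\le C_D\int_Xf\,d\mu\qquad(f\ge0,\ t>0)\,.
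\end{equation}

\subsection{Upper gradients}
Curves are nonconstant, compact and rectifiable. A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for each curve $\gamma$ in $X$ with endpoints $x,y$. For a \emph{$q$-weak upper gradient} one allows an exceptional family of \emph{$q$-modulus zero}, that is, a family along whose curves some Borel function $0\le\rho\in L^q(X)$ has infinite integral. See \cite{BB} for background.

If $u$ is Lipschitz, then $g$ is an upper gradient of $u$ exactly when $|(u\circ\gamma)'|\le g\circ\gamma$ almost everywhere for each curve $\gamma$, parametrized by arc length, with $\int_\gamma g\,ds<\infty$. The product and chain rules used below follow from this. One upper gradient of $u$ is
\[
\Lip u(x)=\limsup_{t\to0}\frac1t\sup_{y\in B(x,t)}|u(y)-u(x)|\,.
\]

\subsection{Poincar\'e inequalities}
The space $X$ supports a \emph{$(1,q)$-Poincar\'e inequality} if there are $C_P>0$ and $\tau\ge1$ such that
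\begin{equation}\label{e.PI}
\fint_B|u-u_B|\,d\mu\le C_P\,r\Bigl(\fint_{\tau B}g^q\,d\mu\Bigr)^{1/q}
\end{equation}
for all balls $B=B(x,r)$, all functions $u$ integrable on balls, and all upper gradients $g$ of $u$. If \eqref{e.PI} is required only for Lipschitz $u$, we say that $X$ satisfies $(\mathrm{LP}_q)$. By H\"older's inequality, $(\mathrm{LP}_{p_0})$ implies $(\mathrm{LP}_q)$ with the same constants for all $q\ge p_0$.

\subsection{Capacity and fatness}\label{s.cap}
Let $K$ be a closed subset of a bounded open set $\Omega$. A \emph{test function} for $(K,\Omega)$ is a Lipschitz function $v$ on $X$ with $\chi_K\le v\le\chi_\Omega$, and
\[
\cp_q(K,\Omega)=\inf\int_\Omega g^q\,d\mu\,,
\]
where $g$ ranges over the $q$-weak upper gradients of test functions. The infimum does not change if only upper gradients are allowed, since a small multiple of $\rho$ can be added to $g$. Moreover, if a Lipschitz function vanishes outside $\Omega$ and has the upper gradient $g$, then it has the upper gradient $g\chi_\Omega$: cut a curve at its first and last points outside $\Omega$.

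A linear cut-off shows that $\cp_q(\ol B,2B)\le C_D\mu(B)r^{-q}$. Hence, if $\theta_q(E)>0$, then $E$ is uniformly $q$-fat with constant $\theta_q(E)/C_D$. By H\"older's inequality,
\begin{equation}\label{e.holder}
\theta_q(E)^{1/q}\le C_D\,\theta_t(E)^{1/t}\qquad(1\le q\le t)\,.
\end{equation}
The following facts are standard. We check that $(\mathrm{LP}_q)$ suffices for them.

\begin{lemma}\label{l.basic}
Let $X$ satisfy $(\mathrm{LP}_q)$.
\begin{itemize}
\item[(a)] If $0<s<t<\diam(X)/2$, then $B(x,t)\setminus B(x,s)\ne\emptyset$ for all $x\in X$. The measure $\mu$ has no atoms.
\item[(b)] Let $B=B(x,r)$ with $r<\diam(X)/8$, let $v$ be a Lipschitz function vanishing outside $2B$, and let $g$ be an upper gradient of $v$. Then, with $C=C(C_D,C_P,\tau)$,
\begin{equation}\label{e.sobolev}
\fint_{2B}|v|\,d\mu\le Cr\Bigl(\fint_{2B}g^q\,d\mu\Bigr)^{1/q}.
\end{equation}
\end{itemize}
\end{lemma}

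\begin{proof}
If the annulus in (a) were empty, then $\chi_{B(x,s)}$ would be a nonconstant Lipschitz function with upper gradient $0$, contrary to \eqref{e.PI}. For $B$ as in (b) we can therefore pick $y\in4B\setminus3B$. Then $B(y,r)\subset5B\setminus2B$, and so $\mu(5B)\le C\mu(5B\setminus2B)$. Letting $r\to0$ shows that $\mu(\{x\})=0$. Since $v=0$ in $5B\setminus2B$, we also get $\fint_{5B}|v|\,d\mu\le C\fint_{5B}|v-v_{5B}|\,d\mu$. Now apply \eqref{e.PI} to $v$ and $g\chi_{2B}$.
\end{proof}

By \eqref{e.sobolev}, closed sets $K\subset\ol B$ satisfy
\begin{equation}\label{e.meas}
\cp_q(K,2B)\ge\Bigl(\frac{\mu(K)}{C\mu(B)}\Bigr)^q\,\frac{\mu(B)}{r^q}\,.
\end{equation}
In particular, under $(\mathrm{LP}_q)$ the best constant of uniform $q$-fatness of $E$ is comparable to $\theta_q(E)$.

We will use the classical logarithmic cut-off in the following form. Given a closed set $E$, a ball $B=B(w,r)$ with $w\in E$, and $N\in\N$, put
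\begin{equation}\label{e.phi}
K=E\cap\ol B,\qquad r_k=4^{-k}r,\qquad K_k=\{d_K\le r_k\},\qquad
\varphi=\frac1N\sum_{k=1}^N\Bigl(1-\frac{d_K}{r_k}\Bigr)_+ .
\end{equation}
Then $\varphi$ is a test function for $(K,2B)$, and
\begin{equation}\label{e.lipphi}
\Lip\varphi\le\frac1N\sum_{k=1}^Nr_k^{-1}\chi_{K_k}\le\frac2N\max_{1\le k\le N}r_k^{-1}\chi_{K_k}\,.
\end{equation}

\subsection{Tracking constants}
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $p$, $C_D$, $C_P$ and $\tau$; in $\R^n$ they depend only on $p$ and $n$. In particular, they are independent of $q\in[1,p]$, of $N$, and of the set $E$ and its fatness constant.

\section{Sharp boundary Poincar\'e inequalities}

\subsection{Self-improvement}
Theorem~\ref{t.sharp} rests on the following estimate, whose proof is postponed to Section~\ref{s.proof}.

\begin{theorem}\label{t.boundary}
Let $1<p<\infty$ and $1\le q\le p$, and let $X$ satisfy $(\mathrm{LP}_q)$. Let $E\subset X$ be closed, with $\theta_p(E)\ge\theta$ for some $0<\theta\le1$. If $p-q\le c\,\theta^{1/(p-1)}$, then
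\begin{equation}\label{e.boundary}
\fint_B|u|\,d\mu\le C\theta^{-1/p}\,r\Bigl(\fint_{4\tau B}g^q\,d\mu\Bigr)^{1/q}
\end{equation}
for all Lipschitz functions $u$ vanishing on $E$, all upper gradients $g$ of $u$, and all balls $B=B(w,r)$ with $w\in E$ and $r<\diam(X)/8$.
\end{theorem}

The passage back to capacities follows \cite[Lemma~2]{KLT} and \cite[Proposition~3.2]{LTV}.

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
By \eqref{e.meas}, Theorem~\ref{t.boundary} applies with $\theta=c\,c_0$ and with all $q$ in the stated range. Let $B=B(w,r)$ with $w\in E$ and $r<\diam(X)/8$, and let $v$ be a test function for $(E\cap\ol B,2B)$ with an upper gradient $g$. Choose a Lipschitz function $\psi$ with $\chi_{\frac12B}\le\psi\le\chi_B$. Then $u=\psi(1-v)$ vanishes on $E$ and has the upper gradient $g+\Lip\psi$, which equals $g$ in $\frac12B$.

Let $B'=(8\tau)^{-1}B$. We apply \eqref{e.boundary} to $u$ in $B'$ and \eqref{e.sobolev} to $v$, and obtain
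\[
1=u_{B'}+v_{B'}\le C\theta^{-1/p}\,r\Bigl(\fint_{2B}g^q\,d\mu\Bigr)^{1/q}.
\]
Hence $\theta_q(E)\ge c\,\theta^{q/p}\ge c\,\theta$, and the claim follows.
\end{proof}

\subsection{Optimality}\label{s.optimal}
If $0\le p-q\le C\theta_p(E)^{1/(p-1)}$, then \eqref{e.holder} gives
\[
\theta_q(E)\le C\,\theta_p(E)\,\theta_p(E)^{-(p-q)/p}\le C\,\theta_p(E)\,.
\]
Thus, when $c_0$ is the best constant for $E$, the constant $c\,c_0$ in Theorem~\ref{t.sharp} has the right order for every set $E$. The range of $q$ is optimal by the next example.

\begin{proposition}
Let $1<p\le n$ and $0<\eps\le(p-1)/2$. There is a closed set $E\subset\R^n$ such that $c\,\eps^{p-1}\le\theta_p(E)\le C\eps^{p-1}$ and $\theta_{p-\eps}(E)=0$.
\end{proposition}

\begin{proof}
Put $s=n-p+\eps$ and $t=2^{-n/s}<1/2$. Let $E_0\subset[0,1]^n$ be the self-similar Cantor set generated by the $2^n$ corner cubes of side $t$, and let $E=\bigcup_{k\ge0}t^{-k}E_0$. Let $\nu$ be the measure on $E$ that gives mass $t^{ks}$ to each construction cube of side $t^k$, $k\in\Z$. Since $t^s=2^{-n}$, the measure $\nu(B(x,\rho))$ is comparable to $\rho^s$ for all $x\in E$ and $\rho>0$, with constants depending only on $n$. Hence, for $B=B(w,r)$ with $w\in E$,
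\begin{equation}\label{e.nbhd}
|\{y\in2B:d_E(y)\le\rho\}|\le C\rho^{p-\eps}r^s\qquad(0<\rho\le2r)\,.
\end{equation}
By \eqref{e.lipphi} and \eqref{e.nbhd}, $\int|\nabla\varphi|^{p-\eps}\,dy\le CN^{1-(p-\eps)}r^s$, which tends to $0$ as $N\to\infty$. Thus $\theta_{p-\eps}(E)=0$. Theorem~\ref{t.sharp}, with $p_0=1$, then forces $\theta_p(E)\le C\eps^{p-1}$.

For the lower bound let $I(y)=\int_B|x-y|^{1-n}\,d\nu(x)$. As $n-1-s\ge(p-1)/2$, we have $I\le Cd_E^{\,1-p+\eps}$. Using \eqref{e.nbhd} with $\rho=2^{1-j}r$, we find that
\[
\int_{2B}I^{p/(p-1)}\,dy\le Cr^s\sum_{j=0}^\infty(2^{-j}r)^{\eps/(p-1)}\le C\eps^{-1}r^{s+\eps/(p-1)}\,.
\]
A test function $v$ for $(E\cap\ol B,2B)$ satisfies $1\le C\int_{2B}|\nabla v(y)||x-y|^{1-n}\,dy$ for $x\in E\cap B$. Integration with respect to $\nu$ and H\"older's inequality give
\[
r^{sp}\le C\eps^{1-p}r^{s(p-1)+\eps}\int_{2B}|\nabla v|^p\,dy\,.
\]
Since $s-\eps=n-p$, this says that $\theta_p(E)\ge c\,\eps^{p-1}$.
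\end{proof}

\section{Self-improvement and its failure in non-complete spaces}

\subsection{Completion}\label{s.completion}
In \S\ref{s.completion} and \S\ref{s.necessity} we assume that $X$ supports a $(1,p)$-Poincar\'e inequality, $1<p<\infty$. Let $\widehat X$ be the completion of $X$, with the measure $A\mapsto\mu(A\cap X)$. Lipschitz functions extend uniquely to $\widehat X$, and the extension does not change $\Lip u$ on $X$. We use three known results.
\begin{itemize}
\item $\widehat X$ is doubling and supports a $(1,p)$-Poincar\'e inequality \cite[Section~3]{BB2}.
\item Being complete, $\widehat X$ then supports a $(1,p_1)$-Poincar\'e inequality for some $1<p_1<p$ \cite[Theorem~1.0.1]{KZ}.
\item If $u$ is Lipschitz and $g$ is a bounded upper gradient of $u$ in $\widehat X$, then $\Lip u\le g$ almost everywhere \cite[Theorem~6.1]{Ch}.
\end{itemize}
By the second result, the pairs $(u,\Lip u)$ satisfy \eqref{e.PI} in $X$ for all $q\ge p_1$, with suitable constants. The third one implies that, for both signs,
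\begin{equation}\label{e.slopes}
\lim_{t\to0}\frac1t\sup_{y\in B(x,t)}\pm\bigl(u(y)-u(x)\bigr)=\Lip u(x)\qquad\text{for almost every }x\in X.
\end{equation}
Indeed, the upper limit is at most $\Lip u(x)$. The lower limit is a bounded upper gradient of $u$ in $\widehat X$, because at an interior point of differentiability $u\circ\gamma$ increases at the rate $|(u\circ\gamma)'|$ in one direction and decreases at this rate in the other.

\begin{lemma}\label{l.loccpt}
If $X$ is locally compact, then $X$ satisfies $(\mathrm{LP}_{p_1})$.
\end{lemma}

\begin{proof}
In this case $X$ is open in $\widehat X$. Let $u$ be $L$-Lipschitz with an upper gradient $g$ in $X$, and set $g=L$ on the null set $\widehat X\setminus X$. For a curve $\gamma$ in $\widehat X$ with $\int_\gamma g\,ds<\infty$, we have $|(u\circ\gamma)'|\le g\circ\gamma$ almost everywhere, both on the open set $\gamma^{-1}(X)$ and on its complement. So $g$ is an upper gradient of $u$ in $\widehat X$, and the $(1,p_1)$-Poincar\'e inequality of $\widehat X$ applies.
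\end{proof}

See \cite{BB2} for related uses of the completion.

\subsection{Necessity}\label{s.necessity}
We thicken sets by a variant of the truncation procedure of \cite{Le}; compare \cite[Section~5.1]{LTV}. For $S\subset X$ and $\rho>0$, let $S_0=S$ and $S_k=\{d_{S_{k-1}}<2^{-k}\rho\}$, and let $S^{[\rho]}$ be the closure of $\bigcup_kS_k$. Then $S\subset S^{[\rho]}\subset\{d_S\le\rho\}$, and
\begin{equation}\label{e.cork}
S^{[\rho]}\cap B(x,s)\text{ contains a ball of radius }s/8\quad\text{if }x\in S^{[\rho]}\text{ and }0<s\le\rho\,.
\end{equation}
To see this, choose $k$ with $s/8<2^{-k}\rho\le s/4$. Then $d_{S_{k-1}}(x)\le s/2$. If $y\in S_{k-1}$ and $d(x,y)<3s/4$, then $B(y,2^{-k}\rho)\subset S_k\cap B(x,s)$.

\begin{lemma}\label{l.bad}
Let $p_1\le q<p$ and $\eta>0$, and assume that $(\mathrm{LP}_q)$ fails. Then the points $x_0$ with the following property include a set of positive measure. For every sufficiently small ball $B=B(x_0,r)$ there is a closed set $F\supset\{x_0\}\cup(X\setminus3B)$ such that
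\[
\theta_p(F)\ge c\qquad\text{and}\qquad\cp_q(F\cap\ol B,2B)\le\eta\,\mu(B)r^{-q}\,.
\]
The constant $c$ does not depend on $q$ or $\eta$.
\end{lemma}

\begin{proof}
Let $0<\delta<10^{-4}$, to be fixed in terms of $\eta$. The pairs $(u,\Lip u)$ satisfy a $(1,q)$-Poincar\'e inequality, while $(\mathrm{LP}_q)$ fails. Hence there are a Lipschitz function $u$, an upper gradient $g$ of $u$ and a ball $B_0$ such that
\[
\int_{B_0}g^q\,d\mu<\delta^{2q}\int_{B_0}(\Lip u)^q\,d\mu\,.
\]
After multiplying $u$ and $g$ by a constant, we have $1\le\Lip u<2$ and $g\le2\delta^2$ on a set $A\subset B_0$ of positive measure. By \eqref{e.slopes} and Egorov's theorem, we may shrink $A$ so that for some $\rho_0>0$ and both signs
\begin{equation}\label{e.uniform}
t/2<\sup_{B(a,t)}\pm(u-u(a))\le2t\qquad(a\in A,\ 0<t\le\rho_0)\,.
\end{equation}

Let $x_0\in A$ be any density point of $A$ that is a Lebesgue point of $g^q$. We may assume that $u(x_0)=0$. Write $B=B(x_0,r)$ and $h=\delta r$. For all small $r$ we have $1000r<\min\{\rho_0,\diam(X)\}$ and $\fint_{2B}g^q\,d\mu\le(3\delta^2)^q$, and by doubling also $d_A<h$ in $100B$. Passing through a point of $A$ near $y$, we get from \eqref{e.uniform} that
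\begin{equation}\label{e.coarse}
|u(y)-u(y')|\le2d(y,y')+4h\qquad(y,y'\in100B)\,.
\end{equation}
We also have the following property.
\begin{itemize}
\item[$(*)$] If $x\in4B$, $|u(x)|\le14h$ and $100h\le t\le r$, then there are balls $B^\pm\subset B(x,2t)$ of radius $t/10$ such that $t/10<\pm u<5t$ in $B^\pm$.
\end{itemize}
Indeed, take $a\in A$ with $d(a,x)<h$, so that $|u(a)|\le16h$. By \eqref{e.uniform} there are $y^\pm\in B(a,t)$ with $\pm u(y^\pm)>t/2-16h$. In $B^\pm=B(y^\pm,t/10)$ we then have $\pm u>3t/10-20h\ge t/10$ by \eqref{e.coarse}, and $|u|\le16h+11t/5<5t$ by \eqref{e.uniform}.

Define
\[
Z=\{x\in3B:|u(x)|\le h\}\,,\qquad F=Z^{[h]}\cup(X\setminus3B)^{[r]}\,.
\]
By \eqref{e.coarse}, $|u|\le7h$ on $Z^{[h]}$.

\smallskip
\emph{The $q$-capacity is small.} We have $F\cap\ol B\subset Z^{[h]}$. Let $\psi$ be a $(1/r)$-Lipschitz test function for $(\ol B,2B)$. Then $\psi\min\{1,(2-|u|/(7h))_+\}$ is a test function for $(F\cap\ol B,2B)$, with the upper gradient $g/h+r^{-1}\chi_{\{|u|\le14h\}}$. With $S=2B\cap\{|u|\le14h\}$ we obtain
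\[
r^q\cp_q(F\cap\ol B,2B)\le C\bigl(\delta\mu(B)+\mu(S)\bigr)\,.
\]
Let $t=50^{-i}r$, where $i\ge1$ and $t\ge100h$. Applying $(*)$ at the points of a maximal $4t$-separated subset of $S$ gives
\[
\mu(S)\le C\mu\bigl(3B\cap\{t/10<u<5t\}\bigr)\,.
\]
The sets on the right are disjoint for different $i$, so $\mu(S)\le C\mu(B)/\log(1/\delta)$. The required bound follows when $\delta$ is small enough.

\smallskip
\emph{The set $F$ is uniformly $p$-fat.} Let $D=B(x,s)$ with $x\in F$ and $s<\diam(X)/8$. We claim that $\cp_p(F\cap\ol D,2D)\ge c\mu(D)s^{-p}$. By \eqref{e.meas}, this holds whenever $F\cap D$ contains a ball of radius $cs$.

Suppose first that $s\ge48r$. Pick $y\in\frac12D\setminus\frac14D$. One of $x$ and $y$ is at distance at least $s/8$ from $x_0$, and the ball of radius $s/16$ about that point lies in $D\setminus3B\subset F$. Next, if $s<48r$ and $\frac12D$ meets $(X\setminus3B)^{[r]}$, we apply \eqref{e.cork} at a common point, with radius $s/48$.

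In the remaining case $s<48r$, $\frac12D\subset3B$ and $x\in Z^{[h]}$. Put $t=s/(48\tau)$. If $t<100h$, we apply \eqref{e.cork} to $Z^{[h]}$ and $B(x,t/100)$. Otherwise let $B^\pm$ be given by $(*)$, and let $v$ be a test function for $(F\cap\ol D,2D)$ with an upper gradient $g_v$. Set $\zeta=\min\{1,u_+/h\}$. The function $f=(1-v)\zeta$ has the upper gradient $g_v+(1-v)\Lip\zeta$. The second term vanishes in $\frac12D$, because there $v=1$ where $|u|\le h$, and $\Lip\zeta=0$ where $|u|>h$. Moreover, $f=0$ in $B^-$ and $f=1-v$ in $B^+$. The Poincar\'e inequality for $f$ in $B(x,2t)$ and \eqref{e.sobolev} for $v$ now give
\[
1=(f_{B^+}-f_{B^-})+v_{B^+}\le Cs\Bigl(\fint_{2D}g_v^p\,d\mu\Bigr)^{1/p},
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.char}]
Theorem~\ref{t.sharp} and \eqref{e.meas} show that (i) implies (ii), and Lemma~\ref{l.loccpt} gives the last assertion.

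Assume that (i) fails. Apply Lemma~\ref{l.bad} with exponents $q_j\uparrow p$ and numbers $\eta_j\to0$. Since $\mu$ has no atoms, the resulting points $x_j$ can be chosen distinct. After passing to a subsequence, each $x_j$ is isolated from the others, so there are pairwise disjoint balls $B(x_j,2R_j)$. Choose $B_j=B(x_j,r_j)$ so small that the lemma provides a set $F_j$, and that
\[
3r_j<R_j\,,\qquad \mu(3B_j)\le\tfrac12C_D^{-3}\mu(B(x_j,R_j))\,.
\]
Let $E=\bigcap_jF_j$. Then $x_j\in E$ and $\theta_{q_j}(E)\le\eta_j$. By \eqref{e.holder}, $\theta_q(E)=0$ for all $q<p$.

It remains to see that $\theta_p(E)>0$. Let $D=B(x,s)$ with $x\in E$ and $s<\diam(X)/8$. If $D$ meets at most one of the balls $3B_j$, then $E\cap\ol D=F_j\cap\ol D$ for some $j$, and we use $\theta_p(F_j)\ge c$. Otherwise, for each $j$ such that $3B_j$ meets $D$, the ball $D$ also meets the complement of $B(x_j,2R_j)$. Hence $R_j<2s$ and $B(x_j,R_j)\subset5D$. Summing over these $j$ gives
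\[
\mu(D\setminus E)\le\tfrac12C_D^{-3}\mu(5D)\le\tfrac12\mu(D)\,,
\]
and \eqref{e.meas} applies. Thus (ii) fails.
\end{proof}

\subsection{Counterexample}
Fix $1<p<n$. A \emph{wall} is a hyperplane $H=\{x_i=t\}$ with $1\le i\le n$ and $t\in\mathbb Q$. The union $W$ of all walls has measure zero. For $k\in\N$ define $a_k\le\ell_k$ by
\begin{equation}\label{e.ak}
\ell_k=2^{-k}\,,\qquad a_k^{n-p}=\ell_k^{n-1}\,.
\end{equation}
Let $Z_{H,k}$ consist of the points of $H$ whose $n-1$ free coordinates lie in $\ell_k\Z$, and set
\[
G_{H,m}=\bigcup_{k\ge m}\ \bigcup_{b\in Z_{H,k}}B(b,a_k)\,,\qquad
X_0=\R^n\setminus\bigcup_{H,m}(H\setminus G_{H,m})\,.
\]
Then $X_0\supset\R^n\setminus W$. The holes in the walls are too small for every exponent below $p$.

\begin{lemma}\label{l.null}
Let $1\le q<p$. The curves in $\R^n$ that have a subcurve in $X_0$ form a family of $q$-modulus zero.
\end{lemma}

\begin{proof}
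A curve in $X_0$ meets some wall $H$, necessarily at a point of $G_H=\bigcap_mG_{H,m}$. It therefore suffices to treat the curves that meet $G_H\cap B(0,R)$, for fixed $H$ and $R\in\N$. Let $U_k$ be the union of the balls $B(b,2a_k)$ with $b\in Z_{H,k}\cap B(0,R+1)$, and let $\rho=\sum_ka_k^{-1}\chi_{U_k}$. For each curve in question, infinitely many terms of this sum have integral at least $1$. On the other hand $\rho\in L^q(\R^n)$, since
\[
\|a_k^{-1}\chi_{U_k}\|_q^q\le C_R\,\ell_k^{1-n}a_k^{n-q}=C_R\,a_k^{p-q}\,.\qedhere
\]
\end{proof}

For the exponent $p$, in contrast, the walls can be crossed at arbitrarily small cost. Fix a positive lower semicontinuous function $g\in L^p(\R^n)$. Let $M$ be the Hardy--Littlewood maximal operator, with norm $\|M\|$ on $L^p(\R^n)$, and form the Rubio de Francia majorant
\[
h=\sum_{k=0}^\infty(2\|M\|)^{-k}M^kg\,.
\]
Then $g\le h\in L^p(\R^n)$, and $Mh\le Ch$ at every point. Write $I_\rho(x)=\int_{B(x,\rho)}h(y)|x-y|^{1-n}\,dy$. Polar coordinates and a dyadic decomposition give
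\begin{equation}\label{e.segments}
\fint_{B(x,\rho)}\int_{[x,y]}h\,ds\,dy\le CI_\rho(x)\le C\rho\,h(x)\qquad(x\in\R^n,\ \rho>0)\,.
\end{equation}
A piecewise affine path $\gamma\colon[0,1]\to\R^n$ is called \emph{regular} if $\int_\gamma h\,ds<\infty$ and its vertices, including the endpoints, lie outside $W$. A segment of a regular path meets a given wall in at most one point, and crosses it there.

\begin{lemma}\label{l.detour}
Let $\gamma$ be a regular path, $H$ a wall, $m\in\N$ and $\eta>0$. There is a regular path $\gamma'$ with the same endpoints that avoids $H\setminus G_{H,m}$ and satisfies
\[
\|\gamma'-\gamma\|_\infty<\eta\,,\qquad\int_{\gamma'}g\,ds<\int_\gamma g\,ds+\eta\,.
\]
\end{lemma}

\begin{proof}
There are finitely many crossings of $H$, so it is enough to treat one of them, say at a point $z$ of a segment $\sigma$. For small $\rho$, let $D^+$ and $D^-$ be the two components of $B(z,\rho)\setminus H$. Below, $o(1)$ refers to $\rho\to0$. We make two observations.

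First, the set $\sigma\cap W$ is countable. By averaging along $\sigma$ we therefore find $x^\pm\in(\sigma\cap D^\pm)\setminus W$ such that
\begin{equation}\label{e.exit}
I_{2\rho}(x^\pm)\le C\rho\,h(x^\pm)\le C\int_{\sigma\cap B(z,\rho)}h\,ds=o(1)\,.
\end{equation}
Second, by \eqref{e.segments}, for any $x,x'\in B(z,\rho)$ the inequality
\begin{equation}\label{e.join}
\int_{[x,y]}h\,ds+\int_{[y,x']}h\,ds\le C\bigl(I_{2\rho}(x)+I_{2\rho}(x')\bigr)
\end{equation}
holds for a set of points $y\in D^+$ of positive measure, and likewise in $D^-$.

\smallskip
\emph{Step 1: moving the crossing to a good point.} Call $z'\in H$ \emph{good} if $t^{1-n}\int_{B(z',t)}h^p\,dy\to0$ as $t\to0$. Since $h^p$ is integrable, $\mathcal H^{n-1}$-almost every point of $H$ is good \cite[Section~2.4.3]{EG}. Thus, for almost every $y\in D^+$, we have $y\notin W$ and the segment $[x^-,y]$ crosses $H$ at a good point. By \eqref{e.exit} and \eqref{e.join}, we can replace $[x^-,x^+]$ by $[x^-,y]\cup[y,x^+]$, with such a point $y$, so that $h$ has integral $o(1)$ over the new part. We fix a small $\rho$ and make this replacement. Hence we may assume from now on that $z$ is good.

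\smallskip
\emph{Step 2: passing through a hole.} Let $k\ge m$ be large and $\rho=2n\ell_k$. There is $b\in Z_{H,k}$ such that $Q=B(b,a_k)\subset B(z,\rho)$. The function $(1+|y|)^{1-n}$ belongs to $L^{p/(p-1)}(\R^n)$, because $p<n$. So Fubini's theorem, H\"older's inequality and \eqref{e.ak} give
\begin{align*}
\fint_QI_{2\rho}\,dx&\le C\int_{B(z,3\rho)}\frac{h(y)\,dy}{(a_k+|y-b|)^{n-1}}
\le C\Bigl(a_k^{p-n}\int_{B(z,3\rho)}h^p\,dy\Bigr)^{1/p}\\
&=C\Bigl(\ell_k^{1-n}\int_{B(z,3\rho)}h^p\,dy\Bigr)^{1/p}=o(1)\,.
\end{align*}
Choose $y^-\in(Q\cap D^-)\setminus W$ with $I_{2\rho}(y^-)=o(1)$. Then, using also \eqref{e.segments} in $B(y^-,2a_k)$, choose $y^+\in(Q\cap D^+)\setminus W$ with
\[
I_{2\rho}(y^+)+\int_{[y^-,y^+]}h\,ds=o(1)\,.
\]
Take $x^\pm$ as in \eqref{e.exit}. By \eqref{e.join}, the points $x^\pm$ and $y^\pm$ can be joined by a regular path in $D^\pm$ over which $h$ has integral $o(1)$. We replace $[x^-,x^+]$ by these two paths and $[y^-,y^+]$. The new part meets $H$ only in $Q\subset G_{H,m}$.

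In both steps the old and the new part lie in $B(z,\rho)$, and we parametrize them on the same interval. As $g\le h$, the lemma follows.
\end{proof}

\begin{proposition}\label{p.PI}
Every set $X$ with $X_0\subset X\subset\R^n$ supports a $(1,p)$-Poincar\'e inequality.
\end{proposition}

\begin{proof}
Let $B\subset\R^n$ be a ball of radius $r$, and let $g_0$ be an upper gradient of a function $u$ in $X$. We may assume that $g_0\in L^p(B\cap X)$. By the Vitali--Carath\'eodory theorem there are positive lower semicontinuous majorants $g$ of $g_0\chi_{B\cap X}$ that are arbitrarily close to this function in $L^p(\R^n)$. Fix one of them, and define $h$ and regular paths as above. By \eqref{e.segments}, the segment $[x,y]$ is regular for almost every $(x,y)\in B\times B$. Fix such a pair of distinct points, a ball $B'$ with $x,y\in B'$ and $\ol{B'}\subset B$, and a number $\Lambda>\int_{[x,y]}g\,ds$.

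Let $\mathcal P$ be the set of regular paths in $B'$ from $x$ to $y$ with $\int_\gamma g\,ds<\Lambda$. Its closure $\ol{\mathcal P}$ in $C([0,1];\R^n)$ is a nonempty complete metric space. For each $H$ and $m$, the paths that avoid the closed set $H\setminus G_{H,m}$ form a relatively open subset of $\ol{\mathcal P}$, which is dense by Lemma~\ref{l.detour}. By Baire's theorem, some $\gamma\in\ol{\mathcal P}$ lies in $X_0$.

The function $g$ is bounded away from zero on $\ol{B'}$, and line integrals of nonnegative lower semicontinuous functions are lower semicontinuous under uniform convergence. Hence $\gamma$ is rectifiable and $\int_\gamma g\,ds\le\Lambda$. Since $\gamma$ is a curve in $B\cap X$, we get $|u(x)-u(y)|\le\Lambda$. Thus
\[
|u(x)-u(y)|\le\int_{[x,y]}g\,ds\qquad\text{for almost every }(x,y)\in B\times B\,.
\]
Integration over $B\times B$ gives $\fint_B|u-u_B|\,dx\le Cr\fint_Bg\,dx$. We let $g\to g_0\chi_{B\cap X}$ and apply H\"older's inequality.
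\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.example}]
Write $x=(x',x_n)$, and put
\[
V=\{x\in\R^n:|x_n|<|x'|\}\,,\qquad X=X_0\cup E\cup(\R^n\setminus V)\,.
\]
Part (a) follows from Proposition~\ref{p.PI}. A Lipschitz function $v$ on $X$ extends to $\R^n$. If $g\in L^p(X)$ is an upper gradient of $v$ in $X$, then the Poincar\'e inequality, applied to shrinking balls, gives $|\nabla v|\le Cg$ almost everywhere. So the $p$-capacity in $X$ is comparable to the Euclidean one, and the hyperplane $E$ is uniformly $p$-fat in $X$.

Let $1\le q<p$. A curve in $X$ that meets the open set $V$ has a subcurve in $E$ or a subcurve in $X_0$. By Lemma~\ref{l.null}, and since $|E|=0$, such curves form a family of $q$-modulus zero. Let $B=B(0,r)$, $K=E\cap\ol B$ and $0<\delta<r$. The test function $(1-d_K/\delta)_+$ then has the $q$-weak upper gradient $\delta^{-1}\chi_{\{d_K\le\delta\}\setminus V}$ in $X$. Since $\{d_K\le\delta\}\setminus V\subset B(0,2\delta)$, we obtain
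\[
\cp_q(E\cap\ol B,2B)\le C\delta^{n-q}\to0\qquad\text{as }\delta\to0\,.
\]
On the other hand, integration along the rays of the solid cone $\R^n\setminus V\subset X$ shows that $\cp_q(\ol B,2B)\ge cr^{n-q}$. Hence the $q$-fatness condition fails at the origin, for every radius.
\end{proof}

\section{Haj{\l}asz capacity density conditions}\label{s.haj}

In this section no Poincar\'e inequality is assumed. A measurable function $g\ge0$ is a \emph{Haj{\l}asz $\beta$-gradient} of $v$ if
\[
|v(x)-v(y)|\le d(x,y)^\beta\bigl(g(x)+g(y)\bigr)
\]
for all $x,y$ outside a null set. Following \cite{CV}, we let $\cp_{\beta,p}(K,\Omega)$ be the infimum of $\int_Xg^p\,d\mu$ over the Haj{\l}asz $\beta$-gradients of $\beta$-H\"older functions $v$ with $\chi_K\le v\le\chi_\Omega$. A closed set $E$ satisfies the \emph{Haj{\l}asz $(\beta,p)$-capacity density condition} with constant $c_0$ if
\begin{equation}\label{e.hcdc}
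\cp_{\beta,p}(E\cap\ol B,2B)\ge c_0\,r^{-\beta p}\mu(B)
\end{equation}
for all $B=B(w,r)$ with $w\in E$ and $0<r<\diam(E)/8$.

\begin{lemma}\label{l.descent}
Let $E$ be as in Theorem~\ref{t.haj}. There is a positive integer $N\le Cc_0^{-1/(p-1)}$, where $C=C(p,\beta,C_D)$, with the following property. For every ball $B=B(w,r)$ as in \eqref{e.hcdc} and every $0\le f\in L^1(2B)$ there is a ball $B'=B(z,r')$ such that $z\in E$, $2B'\subset2B$, $4^{-N}r\le r'\le r/4$ and
\[
(r')^{\beta p}\fint_{2B'}f\,d\mu\le\frac14\,r^{\beta p}\fint_{2B}f\,d\mu\,.
\]
\end{lemma}

\begin{proof}
We use the notation \eqref{e.phi}; constants depend only on $p$, $\beta$ and $C_D$. The function $(1-d_K/r_k)_+$ is $\beta$-H\"older and has the Haj{\l}asz $\beta$-gradient $r_k^{-\beta}\chi_{K_k}$. Hence $CN^{-1}\max_{1\le k\le N}r_k^{-\beta}\chi_{K_k}$ is a Haj{\l}asz $\beta$-gradient of $\varphi$, and \eqref{e.hcdc} gives
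\[
c_0\,r^{-\beta p}\mu(B)\le CN^{-p}\sum_{k=1}^Nr_k^{-\beta p}\mu(K_k)\,.
\]
So there is $1\le k\le N$ with $\mu(K_k)\ge c\,c_0N^{p-1}(r_k/r)^{\beta p}\mu(B)$. By \eqref{e.fubini}, some $x\in K_k$ satisfies
\[
\fint_{B(x,4r_k)}f\chi_{2B}\,d\mu\le\frac{C_D}{\mu(K_k)}\int_{2B}f\,d\mu\,.
\]
Take $z\in K$ with $d(x,z)<2r_k$, and let $B'=B(z,r_k)$. Then $2B'\subset2B\cap B(x,4r_k)$, and therefore
\[
r_k^{\beta p}\fint_{2B'}f\,d\mu\le\frac{C}{c_0N^{p-1}}\,r^{\beta p}\fint_{2B}f\,d\mu\,.
\]
It remains to take the least $N$ for which the factor on the right is at most $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.haj}]
Let $N$ be as in Lemma~\ref{l.descent}, and assume that $\sigma=\alpha q-\beta p+1/N>0$. From here on the constants may depend on $C_D,p,\beta,c_0,\alpha$ and $q$. Let $B=B(w,r)$ be as in \eqref{e.hcdc}. Let $v$ be $\alpha$-H\"older with $\chi_{E\cap\ol B}\le v\le\chi_{2B}$, and let $g\in L^q(X)$ be a Haj{\l}asz $\alpha$-gradient of $v$.

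Starting from $B_0=\frac12B$, we iterate Lemma~\ref{l.descent} with $f=g^q$. This gives balls $B_j=B(z_j,\rho_j)$ with $z_j\in E\cap B$, $2B_{j+1}\subset2B_j$ and $4^{-N}\le\rho_{j+1}/\rho_j\le1/4$. Since $4^{-j}\le(\rho_j/\rho_0)^{1/N}$, they satisfy
\[
\rho_j^{\alpha q}\fint_{2B_j}g^q\,d\mu\le\Bigl(\frac{\rho_j}{\rho_0}\Bigr)^{\sigma}\rho_0^{\alpha q}\fint_Bg^q\,d\mu\le4^{-j\sigma}r^{\alpha q}\fint_Bg^q\,d\mu\,.
\]
As $v(z_j)=1$ and $v$ is uniformly continuous, $v_{2B_j}\to1$. Hence
\begin{equation}\label{e.hchain}
1-v_B\le\sum_{j=0}^\infty|v_{2B_{j+1}}-v_{2B_j}|\le C\sum_{j=0}^\infty\rho_j^\alpha\fint_{2B_j}g\,d\mu\le Cr^\alpha\Bigl(\fint_Bg^q\,d\mu\Bigr)^{1/q}.
\end{equation}

We claim next that $R=\dist(w,X\setminus3B)\le Cr$. Since $\diam(E)>8r$, the set $E\setminus3B$ is nonempty. Thus $R$ is finite and $R\le\diam(E)$, which proves the claim if $\diam(E)\le12r$. Otherwise \eqref{e.hcdc} applies to $\frac32B$. If $R>6r$, then $\chi_{3B}$ is $\beta$-H\"older and has the Haj{\l}asz $\beta$-gradient $(R/2)^{-\beta}\chi_{3B}$. So $c_0(3r/2)^{-\beta p}\le C_D(R/2)^{-\beta p}$, and the claim follows again.

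Consequently there is a point $y$ with $3r\le d(w,y)\le Cr$. Since $v=0$ in $B(y,r)$,
\[
v_B\le Cr^\alpha\Bigl(\fint_Bg\,d\mu+\fint_{B(y,r)}g\,d\mu\Bigr)\,.
\]
Adding this to \eqref{e.hchain} yields $\mu(B)\le Cr^{\alpha q}\int_Xg^q\,d\mu$, as required.
\end{proof}

\section{Proof of the boundary Poincar\'e inequality}\label{s.proof}

This section contains the proof of Theorem~\ref{t.boundary}. Write $\lambda=4\tau$, and call a ball \emph{admissible} if it is centered on $E$ and its radius is less than $\diam(X)/8$. Replacing $u$ by $|u|$, we may assume that $u\ge0$. It suffices to prove \eqref{e.boundary} with $g+\eta$ in place of $g$ for every $\eta>0$, so we may also assume that $\inf g>0$. Since $u$ is Lipschitz and vanishes on $E$, there is then a least constant $A<\infty$ such that
\begin{equation}\label{e.A}
u_{B}\le A\,r\Bigl(\fint_{\lambda B}g^q\,d\mu\Bigr)^{1/q}\qquad\text{for all admissible balls }B=B(w,r)\,.
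\end{equation}
We shall prove that there is $C_1=C_1(p,C_D,C_P,\tau)\ge1$ such that
\begin{equation}\label{e.key}
\theta A^p\le C_1\bigl(1+N^{1-p}A^p\bigr)\qquad\text{whenever }N\in\N\text{ and }N(p-q)\le1\,.
\end{equation}
The theorem follows from this. Indeed, take $N=\lceil(2C_1/\theta)^{1/(p-1)}\rceil$. If $p-q\le c\,\theta^{1/(p-1)}$ with $c$ small enough, then $N(p-q)\le1$, and \eqref{e.key} gives $A^p\le2C_1/\theta$.

To prove \eqref{e.key}, fix an admissible ball $B=B(w,r)$ with $g\in L^q(\lambda B)$. Multiplying $u$ and $g$ by the same positive constant does not change $A$, so we may assume that $\fint_{\lambda B}g^q\,d\mu=1$. We use the notation \eqref{e.phi} and write
\[
\|f\|=\Bigl(\fint_{2B}|f|^p\,d\mu\Bigr)^{1/p}.
\]

\subsection{Smoothing}
For $x\in2B$ and $0\le k\le N$, let
\[
m_k(x)=u_{B(x,r_k)}\,,\qquad G_k(x)=\Bigl(\fint_{B(x,4\lambda r_k)}g^q\chi_{\lambda B}\,d\mu\Bigr)^{1/q}.
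\]
Since $\lambda B\subset B(x,4\lambda r)$, doubling gives $G_k^q\le C_D^{2k}$. Together with \eqref{e.fubini} this shows that
\begin{equation}\label{e.G}
\|G_k\|^p\le C_D^{2N(p-q)/q}\fint_{2B}G_k^q\,d\mu\le C\,.
\end{equation}
This is the only place where the condition $N(p-q)\le1$ is used.

Let $\omega_k(x)=\fint_{B(x,2r_k)}|u-u_{B(x,2r_k)}|\,d\mu$. For $x\in2B$ we have $B(x,2\tau r_k)\subset\lambda B$, and so $(\mathrm{LP}_q)$ gives $\omega_k(x)\le Cr_kG_k(x)$. Hence
\begin{equation}\label{e.omega}
\|\omega_k\|\le Cr_k\qquad(0\le k\le N)\,.
\end{equation}

We smooth $u$ at the scale $\rho=r_N$. For $x,y\in X$, put
\[
\kappa(x,y)=\frac{(1-d(x,y)/\rho)_+}{\int_X(1-d(x,z)/\rho)_+\,d\mu(z)}\,,\qquad U(x)=\int_X\kappa(x,y)u(y)\,d\mu(y)\,.
\]
The denominator is comparable to $\mu(B(x,\rho))$. If $d(x,x')<\rho$, it follows that
\[
|\kappa(x,y)-\kappa(x',y)|\le C\,\frac{d(x,x')}{\rho}\,\frac{\chi_{B(x,2\rho)}(y)}{\mu(B(x,2\rho))}\,.
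\]
Both kernels have integral one, and therefore
\[
|U(x)-U(x')|\le C\rho^{-1}d(x,x')\,\omega_N(x)\qquad\text{if }d(x,x')<\rho\,.
\]
Since $u$ is Lipschitz, the functions $\omega_N$ and $U-u$ are bounded. Thus $U$ is Lipschitz on $X$, and $\Lip U\le C\omega_N/r_N$.

By doubling, $|U-m_N|\le C\omega_N$, and $|m_{k+1}-m_k|\le C\omega_k$ for $k<N$. In $2B$ we also have $|m_0-u_B|\le C\fint_{3B}|u-u_{3B}|\,d\mu\le Cr$, because $3\tau B\subset\lambda B$. Using \eqref{e.omega} and summing a geometric series, we arrive at
\begin{equation}\label{e.U}
\|\Lip U\|\le C\,,\qquad\|U-u_B\|\le Cr\,,\qquad\|U-m_k\|\le Cr_k\quad(0\le k\le N)\,.
\end{equation}

\subsection{Restoring the boundary values}
Let $1\le k\le N$ and $x\in K_k\subset2B$. Choose $z\in K$ with $d(x,z)<2r_k$. The ball $B'=B(z,3r_k)$ is admissible and contains $B(x,r_k)$. Since $\lambda\ge4$ and $r_k\le r/4$, we have $\lambda B'\subset\lambda B\cap B(x,4\lambda r_k)$. Thus \eqref{e.A} gives
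\[
m_k(x)\le Cu_{B'}\le CAr_kG_k(x)\,.
\]
By \eqref{e.G} and \eqref{e.U} it follows that $\|U\chi_{K_k}\|\le C(1+A)r_k$. Hence, by \eqref{e.lipphi},
\begin{equation}\label{e.gain}
\|U\Lip\varphi\|^p\le\frac{2^p}{N^p}\sum_{k=1}^Nr_k^{-p}\|U\chi_{K_k}\|^p\le CN^{1-p}(1+A^p)\,.
\end{equation}

Let $\psi$ be a $(1/r)$-Lipschitz test function for $(\ol B,2B)$, and define
\[
v=\psi\,(u_B-U)+\varphi\,U\,.
\]
This Lipschitz function equals $u_B$ on $K$ and vanishes outside $2B$. Moreover,
\[
\Lip v\le r^{-1}|U-u_B|+2\Lip U+U\Lip\varphi\,.
\]
If $u_B>0$, the truncation of $v/u_B$ to $[0,1]$ is a test function for $(K,2B)$. Therefore the assumption $\theta_p(E)\ge\theta$, together with \eqref{e.U} and \eqref{e.gain}, gives
\[
\theta\Bigl(\frac{u_B}{r}\Bigr)^p\le C_D\|\Lip v\|^p\le C_1\bigl(1+N^{1-p}A^p\bigr)\,.
\]
This is trivially true also if $u_B=0$. Undoing the normalization and taking the supremum over all admissible balls $B$, we obtain \eqref{e.key}. The proof of Theorem~\ref{t.boundary} is complete.\qed

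\end{document}
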